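\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\qp}{\mathrm{qp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fav}{\operatorname{top}}

\title{\bf Sublinear Max-Distortion for Matching in General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the egalitarian version of one-sided matching in an unknown metric space. Each of $n$ agents ranks $n$ items by distance, and an algorithm that sees only these rankings must return a perfect matching whose longest edge is as short as possible. The best known approximation ratio (the max-distortion) is $O(n^{\log_2 3})$, due to Hastings and Ramakrishnan, who left it open whether $o(n)$ is achievable. We show that it is. A deterministic algorithm has max-distortion $n/2^{\Omega(\sqrt{\log n})}$ in arbitrary metrics, which is below $n/\log^c n$ for every constant $c$. The proof compares different metrics that induce the same rankings, and shows that their optimal matchings can be combined into one matching that is good for all of them.
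\end{abstract}

\section{Introduction}
When students are assigned to schools or tenants to apartments, the participants are usually asked to rank their options, not to say how much each option would cost them. The loss caused by this restriction is measured by the \emph{distortion}: the worst-case ratio between the cost of the chosen outcome and that of the best one \citep{PR06,survey}. In the \emph{metric} version of this framework \citep{ABEPS18}, the costs are distances in a metric space that the algorithm does not know.

Most work on metric matching concerns the total cost of the agents. \citet{CFFHT24} showed that random serial dictatorship has distortion at most $n$. \citet{ACR23} gave a deterministic algorithm, RepMatch, with distortion $O(n^2)$, and proved a lower bound of $\Omega(\log n)$ for all algorithms. Recently, \citet{CHHHR26} obtained the first sublinear bound, $O(n^{\log_4 3})$, which can be derandomized at a polylogarithmic loss using the work of \citet{HO26}.

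A low total cost does not protect an individual agent from a very distant item. The \emph{egalitarian} cost, which is the largest cost of any agent, does, and the distortion with respect to it is called the \emph{max-distortion}. In voting, a guarantee for the total cost carries over to the egalitarian cost up to an additive constant \citep{GHK18}. \citet{HR25} showed that in matching the two can differ by a factor of order $n$, so the results above give a max-distortion of only $\widetilde O(n^{1+\log_4 3})$. They proved that a variant of RepMatch has max-distortion $O(n^{\log_2 3})\approx O(n^{1.585})$ and that no algorithm does better than $7$. They also posed the problem of achieving distortion $o(n)$, for either objective. For the total cost this was answered in \citep{CHHHR26}. Can the egalitarian cost be approximated within $o(n)$ as well?

\subsection{Our Contribution}
We answer this question affirmatively, with a saving that exceeds every power of $\log n$.

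\begin{inftheorem}
There is a deterministic ordinal algorithm for one-sided matching in arbitrary metrics with max-distortion $O\big(n/2^{\sqrt{\log n}/9}\big)$.
\end{inftheorem}

The result concerns the information carried by rankings, and the algorithm takes exponential time. We do not determine the optimal growth rate of the max-distortion.

The analysis rests on one observation: the balls around an agent, taken in any metrics consistent with the rankings, are nested. Thus, at a given agent and scale, one of any two metrics dominates the other. We show that domination passes from agent to agent with a small additive loss (Section~\ref{sec:two}). We use this first to find a matching in which almost all agents are close to their items in all metrics at once (Section~\ref{sec:ref}). We then show that, for any list of $k$ metrics, the remaining agents can be rerouted in steps of length about $n^{1-1/k}$ in every metric of the list (Section~\ref{sec:route}). Only about $n^{1/k}$ agents need rerouting at this scale. Finally, a halving argument shows that $m$ such agents can be served in \emph{all} metrics using lists of only $\log m+1$ metrics each (Section~\ref{sec:all}). The two requirements meet at $k=\Theta(\sqrt{\log n})$.

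\subsection{Further Related Work}
Constant distortion is possible under additional assumptions. \citet{AZ21} obtained distortion $3$ when the distances between items are known. \citet{FGLRV25} obtained distortion $3$ on the line, for the total cost, the egalitarian cost and the objectives between them. Our closed chains correspond to the cycles of their permutation graph, formed here from matchings that are good in two different metrics. Further results for the line use predictions \citep{HRi26} or approval information \citep{GKRSV26}.

We also borrow several general ideas. Optimizing the distortion on each profile through linear programs is familiar from voting \citep{GKM17}. Completing a cheap partial matching along chains of reassignments is the plan of \citep{CHHHR26}, though our chains are found differently. Section~\ref{sec:ref} uses region growing \citep{AP90} and Lipschitz partitions of unity (see, e.g., \citep{LN05}).

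\section{Preliminaries}
An instance consists of a set $A$ of $n$ agents, a set $G$ of $n$ items, and a strict ranking $\succ_a$ of $G$ for each agent $a$, whose first item is $\fav(a)$. Let $X=A\cup G$. A \emph{metric} is a metric on $X$ in which distinct points may be at distance $0$. It is \emph{consistent} if $z\succ_a z'$ implies $d(a,z)\le d(a,z')$. The egalitarian cost of a perfect matching $M$ is $\max_a d(a,M(a))$. An ordinal algorithm has \emph{max-distortion} at most $D$ if, for all rankings and all consistent metrics, the egalitarian cost of its output is at most $D$ times the minimum possible.

Logarithms are to base $2$, and $n$ is assumed to be large. We write $\qp$ for any quantity bounded by $2^{O((\log\log n)^2)}$. Constants named $C$ or $C'$ are absolute and sufficiently large.

\subsection{Structural properties}
Fix the rankings. A consistent metric $d$ is \emph{admissible} if some perfect matching has egalitarian cost at most $1$ under $d$. It is \emph{regular} if $d(a,\fav(a))\le1$ for all $a$. Admissible metrics are regular, and the pointwise maximum of finitely many regular metrics is regular. For a list $L$ of metrics, $U_L$ denotes their pointwise maximum.

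For $p\in X$, let $\hat p=p$ if $p$ is an item and $\hat p=\fav(p)$ if $p$ is an agent. Then $d(p,\hat p)\le1$ in every regular metric. For an agent $x$, define the \emph{ball}
\[
B_d(x,r)=\{p\in X: d(x,\hat p)\le r\}.
\]
Note that $B_d(y,r)\subseteq B_d(x,r+d(x,y))$.

\begin{lemma}\label{lem:nested}
Of any two balls with the same center $x$, taken in regular metrics $d$ and $d'$, one contains the other. In particular, if some point $p$ has $d(x,\hat p)\le b$ and $d'(x,\hat p)>a$, then $B_{d'}(x,a)\subseteq B_d(x,b)$.
\end{lemma}
\begin{proof}
By consistency, each ball consists of the points $p$ for which $\hat p$ lies in some prefix of $\succ_x$.
\end{proof}

\section{General metrics: Achieving sublinear max-distortion}
Our algorithm, which we call \textsc{WorstCaseMatch}, has two steps.

\smallskip\noindent
{\bf Step 1: Computing worst-case distances.}
For each agent $a$ and item $z$, compute the supremum $u^*(a,z)\in[0,\infty]$ of $d(a,z)$ over all admissible $d$. For a fixed perfect matching, the consistent metrics in which it has cost at most $1$ form a polyhedron. Hence $n!$ linear programs per pair suffice.

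\smallskip\noindent
{\bf Step 2: Matching.}
Return a perfect matching $M$ that minimizes $\max_a u^*(a,M(a))$.

\begin{theorem}\label{thm:main}
\textsc{WorstCaseMatch} has max-distortion at most $n\cdot2^{-\sqrt{\log n}/8+O((\log\log n)^2)}$.
\end{theorem}

The theorem follows from a statement about families of metrics.

\begin{theorem}\label{thm:common}
There is $D=D(n)\le n\cdot2^{-\sqrt{\log n}/8}\cdot\qp$ with the following property. For every nonempty family $\D$ of at most $n$ admissible metrics, some perfect matching has egalitarian cost at most $D$ in every metric of $\D$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each agent $a$ that has an item $z$ with $u^*(a,z)>D$, let $z_a$ be the first such item in $\succ_a$, and put into $\D$ an admissible metric $d_a$ with $d_a(a,z_a)>D$. If $\D$ is nonempty, the matching of Theorem~\ref{thm:common} gives every such agent an item ranked above $z_a$. In either case some perfect matching has $u^*\le D$ on all its edges, and so does the output.

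Now let $d$ be consistent with optimal cost $\lambda$. For every $\lambda'>\lambda$ the metric $d/\lambda'$ is admissible, so the output costs at most $D\lambda'$ under $d$. Let $\lambda'$ tend to $\lambda$.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:common}. We fix $\D$ and let $u$ be its pointwise maximum. All lists below consist of members of $\D$.

\section{Two metrics: Comparing them along a chain}\label{sec:two}
Let $d,d'$ be regular. A \emph{chain} for $(d,d')$ is a sequence $z_0,x_1,z_1,\dots,x_N,z_N$ of items $z_i$ and agents $x_i$, with repetitions allowed, together with weights $w_i\ge1$ such that
\[
d(x_i,z_{i-1})\le w_i\qquad\text{and}\qquad d'(x_i,z_i)\le w_i .
\]
Its \emph{weight} is $\sum_i w_i$, and it is \emph{closed} if $z_0=z_N$. Read backwards, it is a chain for $(d',d)$.

Suppose that $B_{d'}(x_{i_0},a_0)\subseteq B_d(x_{i_0},b_0)$. The \emph{sweep} from $x_{i_0}$ is the following process, in which $y_l=x_{i_l}$. Let $i_{l+1}$ be the first index after $i_l$ with $z_{i_{l+1}}\notin B_d(y_l,b_l)$, and stop if there is none. Set
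\[
a_{l+1}=a_l-2w_{i_{l+1}},\qquad b_{l+1}=b_l+2w_{i_{l+1}}.
\]
\emph{Block} $l$ consists of the items $z_i$ with $i_l\le i<i_{l+1}$; the last block runs to $z_N$.

\begin{lemma}\label{lem:sweep}
As long as $a_l\ge w_{i_l}$, the following hold.
\begin{enumerate}
\item[(a)] $B_{d'}(y_l,a_l)\subseteq B_d(y_l,b_l)$, and block $l$ is contained in $B_d(y_l,b_l)$.
\item[(b)] If $y_{l+1}$ exists, then $d(y_l,y_{l+1})\le b_{l+1}$, and
\[
d'(z_{i_l},z_{i_{l+1}})>a_l-w_{i_l},\qquad d(z_{i_l-1},z_{i_{l+1}})>b_l-w_{i_l}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Assume the inclusion of balls in (a) for $l$. The item $z_{i_l}$ lies in the smaller ball, so the whole block lies in the larger one. The item $z_{i_{l+1}}$ lies in neither ball, which gives the two displayed inequalities. Let $w=w_{i_{l+1}}$. The agent $y_{l+1}$ is within $d$-distance $w$ of the last item of the block and within $d'$-distance $w$ of $z_{i_{l+1}}$. Hence $d(y_l,y_{l+1})\le b_l+w$ and $d'(y_l,y_{l+1})>a_l-w$. It follows that $d(y_{l+1},\hat y_l)\le b_{l+1}$ and $d'(y_{l+1},\hat y_l)>a_{l+1}$. Lemma~\ref{lem:nested} gives the inclusion for $l+1$.
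\end{proof}

A chain may be very long in either metric. The next lemma shows that it always consists of a part that is short in $d'$ followed by a part that is short in $d$.

\begin{lemma}\label{lem:split}
There is $q_0=O(\log^3n)$ such that every chain of weight $w\le n^3$ has an index $s$ for which $\{z_0,\dots,z_s\}$ has $d'$-diameter at most $q_0w$ and $\{z_s,\dots,z_N\}$ has $d$-diameter at most $q_0w$.
\end{lemma}
\begin{proof}
Let $K=\max\{70,\lceil4\log n\rceil\}$. For numbers $c_1,\dots,c_N$, write $c(i,j)=c_{i+1}+\dots+c_j$. We prove by induction on $h$ that a chain of weight $w<K^h$ has an index $s$ and numbers $c_i\ge0$, of sum at most $16K^2h(1+10/K)^hw$, such that
\begin{equation}\label{eq:clock}
\begin{aligned}
d'(z_i,z_j)&\le c(i,j)+4Kw &&\text{for } i\le j\le s,\\
d(z_i,z_j)&\le c(i,j)+4Kw &&\text{for } s\le i\le j.
\end{aligned}
\end{equation}
The lemma is the case $h=K$. There is nothing to prove if $N=0$, which covers $h=0$.

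Otherwise, scan the agents from the left. Make an agent a \emph{separator} when the weight accumulated since the previous separator reaches $w/K$. There are between $1$ and $K$ separators, and removing them leaves subchains of weight less than $w/K$. Apply the induction hypothesis to the subchains. This divides each into a left part and a right part, which satisfy \eqref{eq:clock} with additive term $4w$. Put $c_i=0$ at the separators.

Let $r=Kw$. Call a separator $x$ \emph{forward} if $B_{d'}(x,r)\subseteq B_d(x,r)$; every other separator satisfies the reverse inclusion. Consider the subchain just before the first forward separator, or the last subchain if there is no forward separator. Let $s$ be the index at which this subchain is divided. It cuts the chain into at most $3K+2$ \emph{pieces}: the left and right parts of the subchains, and the single steps across separators. We claim that within each piece to the right of $z_s$,
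\begin{equation}\label{eq:piece}
d(z_i,z_j)\le(1+10/K)\,c(i,j)+4r .
\end{equation}

This is immediate for right parts. It also holds for the step across the first forward separator $x_{i_0}$, since $d(x_{i_0},z_{i_0-1})\le w$ and $z_{i_0}\in B_d(x_{i_0},r)$. For the other pieces, sweep from $x_{i_0}$ with $a_0=b_0=r$. Throughout the sweep, $a_l\ge r-2w\ge w$ and $b_l\le r+2w$. If $z_i$ and $z_j$ lie in blocks $l\le l'$, then Lemma~\ref{lem:sweep} gives
\[
d(z_i,z_j)\le(l'-l+2)(r+2w).
\]
For a single step we have $l'\le l+1$, and \eqref{eq:piece} follows. Now let $z_i$ and $z_j$ lie in one left part. The first items of blocks $l+1,\dots,l'$ lie between them, and consecutive ones are at $d'$-distance more than $r-3w$. By the induction hypothesis, $c(i,j)\ge(l'-l-1)(r-7w)$. Since $(K+2)/(K-7)\le1+10/K$ and $3(r+2w)\le4r$, we obtain \eqref{eq:piece} again.

The separator just before the chosen subchain, if there is one, is not forward. So the same argument on the reversed chain proves \eqref{eq:piece}, with $d'$ in place of $d$, for the pieces to the left of $z_s$.

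Finally, multiply all $c_i$ by $1+10/K$, and add $4r$ to the first $c_i$ of every nonempty piece. An interval of steps contains the first step of each piece that it meets, except possibly the leftmost one. Thus \eqref{eq:clock} follows from the triangle inequality. The additions total at most $4K\cdot4r=16K^2w$, which completes the induction.
\end{proof}

\begin{lemma}\label{lem:transport}
There is $q=O(\log^4n)$, with $q\ge q_0$, such that the following holds for every chain of weight $w\le n^3$ and every index $s$ as in Lemma~\ref{lem:split}. Let $U=\max\{d,d'\}$. Then $x_1,\dots,x_N$ can be matched to the $z_i$ with $i\ne s$ at total $U$-cost at most $qw$. If the chain is closed, then also $U(z_0,z_s)\le qw$.
\end{lemma}
\begin{proof}
The last statement holds because $z_0=z_N$ belongs to both sets of Lemma~\ref{lem:split}. For the first, we use the fact that the minimum cost of a matching between two multisets depends only on their formal difference, and is subadditive in that difference.

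If $N=1$, the cost is at most $(q_0+1)w$. If $N\ge2$, cut the chain at $z_t$, where $t=\lfloor N/2\rfloor$. Let $s_1\le t\le s_2$ be indices given by Lemma~\ref{lem:split} for the two halves. The formal difference for the whole chain equals the sum of those for the halves, plus $z_s+z_t-z_{s_1}-z_{s_2}$.

By symmetry, assume $s\le t$. The items $z_t$ and $z_{s_2}$ lie in the left part of the second half and in the right part of the whole chain, so $U(z_t,z_{s_2})\le q_0w$. If $s\le s_1$, then $z_s$ and $z_{s_1}$ lie in the left part of the first half and in the right part of the whole chain. If $s>s_1$, they lie in the right part of the first half and in the left part of the whole chain. Either way, $U(z_s,z_{s_1})\le q_0w$. Each of the $O(\log n)$ levels of the recursion therefore adds at most $2q_0w$.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $L$ be a list of at most $2^h$ metrics, where $h=O(\log\log n)$. Every set $Y\subseteq A$ can be matched to distinct items at total $U_L$-cost at most $(6q)^h|Y|=\qp\cdot|Y|$.
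\end{corollary}
\begin{proof}
The case $h=0$ is admissibility. Otherwise, divide $L$ into two halves with maxima $d$ and $d'$, and take matchings $M$ and $M'$ of $Y$ for them by induction. Their union consists of disjoint alternating paths and cycles. These are chains when agent $x$ has weight $1+d(x,M(x))+d'(x,M'(x))$, and their total weight is at most $3(6q)^{h-1}|Y|$. By Lemma~\ref{lem:transport}, the agents of each chain can be matched to distinct items of that chain at cost at most $2q$ times its weight.
\end{proof}

\section{Many metrics: Matching most agents nearby}\label{sec:ref}
We next extend Corollary~\ref{cor:sum} from short lists to the whole family $\D$.

\begin{theorem}\label{thm:ref}
There is a perfect matching $M_0$ with $\sum_{x\in A}\min\{u(x,M_0(x)),n\}\le n\cdot\qp$.
\end{theorem}
\begin{proof}
For a function $f$ on $X$, write $\langle f\rangle=\sum_{x\in A}f(x)-\sum_{z\in G}f(z)$. By Kantorovich--Rubinstein duality for the metric $\min\{u,n\}$, it suffices to show that $\langle f\rangle\le n\cdot\qp$ for every $f:X\to[0,n]$ that is $1$-Lipschitz in $u$. We approximate $f$ by a nonnegative combination of functions, each of which is Lipschitz with respect to a short list.

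\medskip\noindent
{\bf Patches.}
A \emph{patch} is a function $\varphi:X\to[0,1]$, and $Y_\varphi$ is the set of agents in its support. We start from the single patch $\varphi\equiv1$ and refine it in phases $R=2^{\lceil\log n\rceil},\dots,4,2,1$. Each phase has $T=O(\log n)$ rounds, where $(3/4)^Tn^2<1$. Let $\Delta=O(\log^2n)$ be the total number of rounds, and let $\kappa=O(\log^3n)$ be an integer with $(1+1/\Delta)^\kappa>n$.

Consider a patch $\varphi$ in a round of phase $R$. Call $t\in\D$ \emph{wide} if $\supp\varphi$ has $t$-diameter more than $2R+4$, and let $\omega$ be the number of wide metrics. If $\omega=0$, keep $\varphi$. Otherwise, for a wide $d$ and $x\in Y_\varphi$, let $\omega_d(x)$ be the number of wide $t$ with $B_t(x,R+1)\subsetneq B_d(x,R+1)$. For each $x$, the average of $\omega_d(x)$ over the wide $d$ is at most $\omega/2$. So we can choose a wide $d$, the \emph{pivot}, such that at most $\frac34|Y_\varphi|$ agents have $\omega_d(x)>\frac23\omega$.

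Let $r=R/(2\kappa+2)$. We cover $Y_\varphi$ by region growing in $d$. In step $l$, pick an uncovered agent $v$ and a radius $b\in\{0,r,\dots,\kappa r\}$ such that the number of uncovered agents within distance $b+r$ of $v$ is at most $1+1/\Delta$ times the number within distance $b$. Such a radius exists by the choice of $\kappa$. Mark the agents within distance $b$ as covered, and let $\chi_l(p)$ be the value $1-(d(v,p)-b)/r$ clipped to $[0,1]$. Put
\[
\psi_l=\max_{j\le l}\chi_j-\max_{j<l}\chi_j ,
\]
where an empty maximum is $0$. Replace $\varphi$ by its \emph{children} $\varphi\psi_l$.

The children sum to at most $\varphi$, with equality on agents. The $l$th child contains no agent covered before step $l$, so the children contain at most $(1+1/\Delta)|Y_\varphi|$ agents, counted with multiplicity. Hence $\sum_\varphi|Y_\varphi|\le en$ at all times.

The support of a child has $d$-diameter at most $R$, so it lies in $B_d(x,R+1)$ for each of its agents $x$. By Lemma~\ref{lem:nested}, the child has at most $\omega_d(x)$ wide metrics. Therefore it has at most $\frac23\omega$ wide metrics or at most $\frac34|Y_\varphi|$ agents. The product $\omega|Y_\varphi|$, initially at most $n^2$, thus shrinks by a factor $3/4$ in every round. At the end of phase $R$, every support has $u$-diameter at most $2R+4$.

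\medskip\noindent
{\bf Bounding one patch.}
Let $\varphi$ be a patch at the end of phase $R$, and let $L$ be the list of at most $\Delta$ pivots used to produce it. Each factor $\psi_l$ of $\varphi$ takes values in $[0,1]$ and is $(4\kappa+4)/R$-Lipschitz in $U_L$. So $\varphi$ is $\Delta(4\kappa+4)/R$-Lipschitz in $U_L$. Let $M$ be the matching of $Y_\varphi$ from Corollary~\ref{cor:sum}. As $\varphi\ge0$,
\begin{equation}\label{eq:patch}
\langle\varphi\rangle\le\sum_{x\in Y_\varphi}\big(\varphi(x)-\varphi(M(x))\big)\le\qp\cdot|Y_\varphi|/R .
\end{equation}
(If $L$ is empty, then $\varphi\equiv1$ and $\langle\varphi\rangle=0$.)

\medskip\noindent
{\bf Summing over patches.}
Arrange the initial patch and the patches at the ends of the phases in a tree, with one level per phase, and write $\varphi^-$ for the parent of $\varphi$. Let $\mu(\varphi)=0$ at the root, and let $\mu(\varphi)$ be the minimum of $f$ on $\supp\varphi$ elsewhere. At the level of phase $R$ we have $0\le\mu(\varphi)-\mu(\varphi^-)\le8R$. Define
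\[
F=\sum_{\varphi\ne\text{root}}\big(\mu(\varphi)-\mu(\varphi^-)\big)\varphi
=\sum_\varphi\mu(\varphi)\Big(\varphi-\sum_{\theta:\,\theta^-=\varphi}\theta\Big).
\]
At any point $p$, the brackets in the last sum are nonnegative, add up to $1$, and vanish unless $p\in\supp\varphi$. Thus $F\le f$. At an agent they vanish outside the last level, where supports have $u$-diameter at most $6$. Thus $F\ge f-6$ on agents. By \eqref{eq:patch}, each of the $O(\log n)$ levels contributes at most $n\cdot\qp$ to $\langle F\rangle$, and so $\langle f\rangle\le6n+\langle F\rangle\le n\cdot\qp$.
\end{proof}

\section{Few metrics: Rerouting the remaining agents}\label{sec:route}
Fix $M_0$ as in Theorem~\ref{thm:ref}, and let
\[
\ell(x)=\min\{u(x,M_0(x)),n\},\qquad W=n+\sum_{x\in A}\ell(x)\le n\cdot\qp .
\]
For $1\le g<n$, call an agent $x$ and its item $M_0(x)$ \emph{$g$-long} if $\ell(x)>g$. For $Z\subseteq X$, define the \emph{mass}
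\[
\nu_g(Z)=\sum_{x\in Z\cap A}\big(1+\min\{\ell(x),g\}\big)\le W .
\]
We now connect the long agents to the long items by short steps. It will be important that these steps occur only where there is enough mass.

\begin{definition}
A \emph{$(g,\Lambda)$-routing} for a metric $U=U_L$ gives every $g$-long agent a \emph{route}: a sequence of agents that starts with it, followed by a $g$-long item. Different routes end at different items, and:
\begin{enumerate}
\item[(R1)] Consecutive points of a route are at $U$-distance at most $10g$.
\item[(R2)] For every $Z\subseteq X$, the routes contain at most $\Lambda\nu_g(Z)/g$ occurrences of agents $y$ with $B_U(y,10g)\subseteq Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:base}
Every $d\in\D$ has a $(1,1)$-routing.
\end{lemma}
\begin{proof}
Let $M$ have egalitarian cost at most $1$ under $d$. From each $1$-long agent, follow edges of $M$ and $M_0$ alternately until reaching a $1$-long item. These paths are disjoint, and consecutive agents on them are at $d$-distance at most $2$. The agents of each path, followed by its last item, form a route.
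\end{proof}

\begin{lemma}\label{lem:merge}
Let $U_1$ and $U_2$ be maxima of lists, and suppose that both have $(g,\Lambda)$-routings, where $1\le\Lambda\le n^2/W$. If $Cq\sqrt{g\Lambda W}\le\gamma<n$, then $U=\max\{U_1,U_2\}$ has a $(\gamma,Cq\Lambda)$-routing.
\end{lemma}
\begin{proof}
Let $\sigma=\gamma/500$, and write $B_j$ for balls in $U_j$. Since $g\le W$, both $\sigma/(qg)$ and $\sigma^2/(qg\Lambda W)$ exceed any required constant. The \emph{home ball} of an occurrence of an agent $y$ on a $U_j$-route is $B_j(y,10g)$. By (R2),
\begin{equation}\label{eq:home}
\text{at most $2\Lambda\nu_g(Z)/g$ occurrences have their home ball inside $Z$.}
\end{equation}

\medskip\noindent
{\bf Step 1: Forming closed chains.}
If a $g$-long agent $x$ has $U_1$-route $x,y_2,\dots,y_i,z$ and $U_2$-route $x,y'_2,\dots,y'_j,z'$, write down the sequence
\[
z,\ y_i,\hat y_i,\ \dots,\ y_2,\hat y_2,\ x,\ \hat y'_2,y'_2,\ \dots,\ \hat y'_j,y'_j,\ z' .
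\]
With all weights equal to $11g$, this is a chain for $(U_1,U_2)$. Each routing is a bijection from the $g$-long agents to the $g$-long items, so these sequences join up into closed chains. Their total weight is at most $22\Lambda W$ by \eqref{eq:home}.

A closed chain has \emph{type $j$} if it contains an agent $x$ with $B_j(x,101\sigma)\subseteq B_{3-j}(x,\sigma)$. If this holds for both values of $j$, choose one. If it holds for neither, the chain is \emph{neutral}. By Lemma~\ref{lem:nested}, every agent $y$ of a neutral chain satisfies
\begin{equation}\label{eq:neutral}
B_1(y,\sigma)\cup B_2(y,\sigma)\subseteq B_U(y,101\sigma).
\end{equation}

\begin{claim}\label{cl:type}
Every agent $y$ of a chain of type $j$ satisfies $B_j(y,40\sigma)\subseteq B_{3-j}(y,5\sigma)$.
\end{claim}
\begin{proof}
By symmetry, let $j=2$. Number the chain so that $x=x_1$, and sweep from $x$ with $a_0=101\sigma$ and $b_0=\sigma$. For $l\le t:=\lfloor\sigma/(22g)\rfloor$ we have $a_l\ge100\sigma$ and $\sigma\le b_l\le2\sigma$.

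Suppose that the sweep reaches $y_t$. By Lemma~\ref{lem:sweep}(b), for each $l<t$ the set $I_l=\{z_{i_l-1},\dots,z_{i_{l+1}}\}$ has diameter more than $\sigma/2$ in both metrics. For $l\le t-3$, apply Lemma~\ref{lem:split} to the subchain with agents $x_{i_l},\dots,x_{i_{l+3}}$. Either $I_l$ lies in its left part or $I_{l+2}$ lies in its right part, so its weight exceeds $\sigma/(2q)$. Each position belongs to at most four of these subchains. Hence $t-2\le176q\Lambda W/\sigma$, contradicting the lower bounds on $\sigma$. The sweep therefore stops before $y_t$.

The item preceding $y$ in the chain lies in some block $l$. Thus $U_1(y,y_l)\le3\sigma-1$ and $B_2(y_l,100\sigma)\subseteq B_1(y_l,2\sigma)$. If $U_2(y,y_l)>41\sigma$, the claim follows from Lemma~\ref{lem:nested} with $p=y_l$. Otherwise,
\[
B_2(y,40\sigma)\subseteq B_2(y_l,81\sigma)\subseteq B_1(y_l,2\sigma)\subseteq B_1(y,5\sigma).\qedhere
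\]
\end{proof}

\medskip\noindent
{\bf Step 2: Building a flow.}
We construct a directed multigraph on $X$ whose arcs have \emph{prices}. The \emph{excess} of a point is its out-degree minus its in-degree.

For a chain of type $j$, take the steps of its $U_j$-routes. We call them \emph{$j$-arcs} and price them at $10g$. By Claim~\ref{cl:type}, such an arc has $U$-length at most $\gamma$, and the home ball of its tail $y$ lies in $B_U(y,\gamma)$. All other arcs will be priced at their $U$-length.

Cut each neutral chain into consecutive subchains, called \emph{segments}, of weight between $\sigma/(8q)$ and $\sigma/(2q)$. A chain of weight at most $\sigma/(2q)$ is kept as a single segment. Consider a segment $z_0,x_1,\dots,x_N,z_N$ of weight $w$, with index $s$ from Lemma~\ref{lem:split}. If $s>0$, its points up to $z_s$ lie in $B_2(x_s,\sigma)$. If $s<N$, its points from $z_s$ on lie in $B_1(x_{s+1},\sigma)$. By \eqref{eq:neutral}, the segment has $U$-diameter at most $404\sigma+4\le\gamma$, and the home ball of each of its agents $y$ lies in $B_U(y,\gamma)$.

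Moreover, $U(z_0,z_s)=O(qw)$: either the segment is closed, or $\gamma\le4000qw$. By Lemma~\ref{lem:transport}, we can match $x_1,\dots,x_N$ to $z_1,\dots,z_N$ at cost $O(qw)$. Add these arcs, directed from agents to items. For each agent occurrence $y$ in the segment that is not the start of a route, also add the arc $\hat y\to y$. The arcs of a segment have total price $O(qg)$ per agent occurrence.

At this point each $g$-long agent has excess $1$, each $g$-long item has excess $-1$, and all other points have excess $0$. Add the \emph{reference arc} $M_0(x)\to x$ for every $x$ with $g<\ell(x)\le\gamma$. Now the same statement holds with $\gamma$ in place of $g$. Hence there are arc-disjoint paths from the $\gamma$-long agents to distinct $\gamma$-long items. Every arc has $U$-length at most $\gamma$ and has an agent as an endpoint.

\begin{claim}\label{cl:price}
The ends of a path of total price at most $\sigma$ are at $U$-distance at most $\gamma$.
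\end{claim}
\begin{proof}
This is clear if the path has no $1$-arc and no $2$-arc. Otherwise, let $x$ be the tail of the first such arc, and assume by symmetry that it is a $2$-arc. The start of the path is within $U$-distance $\sigma$ of $x$. From $x$ until the first $1$-arc, the path stays within $U_2$-distance $\sigma$ of $x$. By Claim~\ref{cl:type} it therefore stays in $Y=B_1(x,5\sigma)$. If there is no $1$-arc, we are done.

Otherwise, let $x'$ be the tail of the first $1$-arc. Then $U_1(x,x')\le6\sigma$ and $U_2(x,x')\le\sigma$. Applying Claim~\ref{cl:type} at $x'$ and at $x$ gives
\[
Y\subseteq B_1(x,30\sigma)\subseteq B_1(x',40\sigma)\subseteq B_2(x',5\sigma)\subseteq B_2(x,6\sigma)\subseteq B_2(x,40\sigma)\subseteq Y .
\]
So all these balls are equal, and no arc of length at most $\sigma$ in $U_1$ or in $U_2$ can leave $Y$. Every arc of the path is of this kind. The path thus ends in $Y\subseteq B_U(x,6\sigma)$.
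\end{proof}

\medskip\noindent
{\bf Step 3: Thinning the paths.}
We turn each path into a route. Let $v_1$ be its first agent, and let $v_{i+1}$ be the first agent after $v_i$ at $U$-distance more than $\gamma$ from $v_i$. When there is none, finish with the last item of the path. The path stays within distance $3\gamma$ of $v_i$ up to and including the next point of the route, so (R1) holds.

For (R2), fix $Z$, and call an occurrence $v_i$ \emph{counted} if $B_U(v_i,10\gamma)\subseteq Z$. A $\gamma$-long agent has mass more than $\gamma$, so at most $\nu_\gamma(Z)/\gamma$ counted occurrences have $i=1$. To each other counted occurrence $v_i$, assign the subpath from $v_{i-1}$ to $v_i$. These subpaths are arc-disjoint. Each has price more than $\sigma$ by Claim~\ref{cl:price}, and lies within distance $6\gamma$ of its $v_i$. We bound their total price.
\begin{itemize}
\item A reference arc on such a subpath has its agent $x$ in $Z$ and has price at most $\ell(x)\le\nu_\gamma(\{x\})$. These arcs contribute at most $\nu_\gamma(Z)$.
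\item A $j$-arc on such a subpath has the home ball of its tail inside $Z$. By \eqref{eq:home}, these arcs contribute at most $20\Lambda\nu_g(Z)$.
\item If an arc of a segment lies on such a subpath, then all home balls of that segment lie inside $Z$. By \eqref{eq:home}, these arcs contribute $O(q\Lambda\nu_g(Z))$.
\end{itemize}
Since $\nu_g\le\nu_\gamma$ and $\gamma=500\sigma$, there are $O(q\Lambda\nu_\gamma(Z)/\gamma)$ counted occurrences. The hidden constant does not depend on $C$, so (R2) follows.
\end{proof}

We now fix the parameters for the rest of the paper. Let $k=2^H$ be the power of two with $2\sqrt{\log n}\le k<4\sqrt{\log n}$, and set
\[
\Lambda=(Cq)^H,\qquad W_*=C^2q^2\Lambda W,\qquad\gamma=W_*^{\,1-1/k}.
\]
Then $\Lambda\le\qp$ and $n\le W_*\le n\cdot\qp\le n^2$. Also, $\gamma\le n\cdot\qp\cdot2^{-\sqrt{\log n}/4}<n$.

\begin{theorem}\label{thm:routing}
For every list $L$ of at most $k$ metrics, $U_L$ has a $(\gamma,\Lambda)$-routing. The number of $\gamma$-long agents is at most $2^{k/2}$.
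\end{theorem}
\begin{proof}
Let $\gamma_h=W_*^{\,1-2^{-h}}$, so that $\gamma_0=1$, $\gamma_H=\gamma$, and $\gamma_{h+1}=Cq\sqrt{\gamma_h\Lambda W}$. By Lemmas~\ref{lem:base} and~\ref{lem:merge} and induction on $h\le H$, the maximum of any $2^h$ metrics of $\D$ has a $(\gamma_h,(Cq)^h)$-routing. Shorter lists can be padded by repetition. The number of $\gamma$-long agents is at most $W/\gamma\le W_*^{1/k}\le n^{2/k}\le2^{k/2}$.
\end{proof}

\section{All metrics: Choosing a list for each agent}\label{sec:all}
From now on, \emph{long} means $\gamma$-long, and $\nu=\nu_\gamma$. Let $\rho=C'\sqrt{\gamma\Lambda W}$, and note that $\rho\ge C'\gamma$.

For $d\in\D$, define a graph $\mathcal H_d$. Its vertices are the agents $y$ with $\nu(B_d(y,10\gamma))\ge\gamma/\Lambda$, which include all long agents. Two vertices are adjacent if their $d$-distance is at most $20\gamma$.

\begin{lemma}\label{lem:stay}
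If $d\in L$, then all agents of any one route of a $(\gamma,\Lambda)$-routing for $U_L$ lie in a single component of $\mathcal H_d$.
\end{lemma}
\begin{proof}
For an agent $y$ on the route, apply (R2) to $Z=B_{U_L}(y,10\gamma)\subseteq B_d(y,10\gamma)$. This gives $\nu(Z)\ge\gamma/\Lambda$, so $y$ is a vertex. Consecutive agents are equal or adjacent by (R1).
\end{proof}

The graph $\mathcal H_d$ does not depend on the list. The next lemma shows that, up to constant factors, $d$ compares with any other metric in the same way throughout a component.

\begin{lemma}\label{lem:spread}
Let $x$ and $y$ lie in one component of $\mathcal H_d$, let $t$ be a regular metric, and let $a\ge\rho$. If $B_d(x,4a)\subseteq B_t(x,R)$, then $B_d(y,a)\subseteq B_t(y,2R+a)$.
\end{lemma}
\begin{proof}
Fix a path from $x$ to $y$ in $\mathcal H_d$. Put $x_0=x$, $a_l=4a-22\gamma l$ and $R_l=R+2l$. We maintain the inclusion $B_d(x_l,a_l)\subseteq B_t(x_l,R_l)$. If $y\in B_d(x_l,a_l)$, stop. Otherwise, let $x_{l+1}$ be the last vertex of the path in this ball. Its successor is outside the ball, so $d(x_l,x_{l+1})>a_l-20\gamma-1$. Hence $d(x_{l+1},\hat x_l)>a_{l+1}$, while $t(x_{l+1},\hat x_l)\le R_{l+1}$. By Lemma~\ref{lem:nested}, the inclusion holds for $l+1$.

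Suppose that $x_0,\dots,x_l$ have been constructed and $a_l\ge3a$. They appear in this order on the path, and their pairwise $d$-distances exceed $2a$. So the balls $B_d(x_i,a)$ are disjoint. For $i<l$, the path from $x_i$ to $x_{i+1}$ has steps of length at most $20\gamma$. Thus, for every integer $0\le j\le a/(100\gamma)$, it has a vertex whose distance from $x_i$ lies in $[50j\gamma,50j\gamma+20\gamma]$. The balls of radius $10\gamma$ around these vertices are disjoint and lie in $B_d(x_i,a)$. Therefore $\nu(B_d(x_i,a))\ge a/(100\Lambda)$, and $l\le100\Lambda W/a$. By the choice of $\rho$, this gives $22\gamma(l+1)\le a$, so that $a_{l+1}\ge3a$ as well.

The process therefore stops at some $l$ with $a_l\ge3a$ and $R_l\le R+a/10$. Then $y\in B_t(x_l,R_l)$, so $t(y,x_l)\le R_l+1$. If $d(y,\hat x_l)>a$, Lemma~\ref{lem:nested} gives $B_d(y,a)\subseteq B_t(y,R_l+2)$. Otherwise,
\[
B_d(y,a)\subseteq B_d(x_l,2a+1)\subseteq B_t(x_l,R_l)\subseteq B_t(y,2R_l+1).\qedhere
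\]
\end{proof}

Call a component of $\mathcal H_d$ \emph{safe} if it contains a long agent $x$ with $B_d(x,4\rho)\subseteq B_u(x,36\rho)$. By Lemma~\ref{lem:spread}, every vertex $y$ of a safe component satisfies
\begin{equation}\label{eq:safe}
B_d(y,\rho)\subseteq B_u(y,73\rho).
\end{equation}
For a long agent $x$, let $t_x\in\D$ be a metric whose ball of radius $36\rho$ around $x$ is smallest. By Lemma~\ref{lem:nested}, $B_{t_x}(x,36\rho)=B_u(x,36\rho)$. In particular, the component of $x$ in $\mathcal H_{t_x}$ is safe.

\begin{lemma}\label{lem:halve}
For every nonempty set $F$ of long agents, there is $d\in\D$ such that each unsafe component of $\mathcal H_d$ contains at most $|F|/2$ members of $F$.
\end{lemma}
\begin{proof}
Suppose not. Then for each $x\in F$ there is an unsafe component $\Gamma_x$ of $\mathcal H_{t_x}$ containing more than half of $F$, and $x\notin\Gamma_x$. More than $|F|^2/2$ ordered pairs $(x,x')$ of distinct members of $F$ satisfy $x'\in\Gamma_x$. Hence some pair satisfies both $x'\in\Gamma_x$ and $x\in\Gamma_{x'}$. The two components also have a common member $y\in F$.

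By Lemma~\ref{lem:nested} and symmetry, we may assume that $B_{t_x}(y,16\rho)\subseteq B_{t_{x'}}(y,16\rho)$. Apply Lemma~\ref{lem:spread} in $\Gamma_x$, from $y$ to $x'$, with $a=4\rho$ and $R=16\rho$. It gives
\[
B_{t_x}(x',4\rho)\subseteq B_{t_{x'}}(x',36\rho)=B_u(x',36\rho).
\]
So $\Gamma_x$ is safe, a contradiction.
\end{proof}

We now have everything needed to combine all the metrics.

\begin{proof}[Proof of Theorem~\ref{thm:common}]
We partition the long agents into \emph{groups}, each with its own list. Start with the set $F$ of all long agents and the empty list. If $F$ is nonempty, append the metric $d$ of Lemma~\ref{lem:halve} to the list, and divide $F$ according to the components of $\mathcal H_d$. Each part in a safe component becomes a group. Each other part is treated recursively.

The sizes halve at every level, so by Theorem~\ref{thm:routing} every list has at most $k/2+1\le k$ metrics. Each group lies in a safe component for the last metric of its list. Any two groups lie in different components of $\mathcal H_d$ for some $d$ that belongs to both lists.

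\medskip\noindent
{\bf A flow with short arcs.}
For a group with list $L$, take a $(\gamma,\Lambda)$-routing for $U_L$ and keep the routes that start in the group. For an agent $y$ on one of these routes, call $B_{U_L}(y,10\gamma)$ its \emph{home ball}. By Lemma~\ref{lem:stay}, agents on the routes of two different groups are at distance more than $20\gamma$ in a metric common to both lists. So different groups have disjoint home balls, and their routes end at different items. Hence the kept routes end at every long item exactly once.

Let $\delta=74\rho$. By Lemma~\ref{lem:stay} and \eqref{eq:safe}, if $y$ is on a kept route, then both its home ball and the next point of the route are within $u$-distance $\delta$ of $y$. Form a directed multigraph from the steps of the kept routes and the arcs $x\to M_0(x)$ for the agents $x$ that are not long. Every arc leaves an agent and has $u$-length at most $\delta$. Every agent has excess $1$, and every item has excess $-1$.

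\medskip\noindent
{\bf From the flow to a matching.}
Let $J=\lceil6\Lambda\log(n+1)\rceil$ and $D=5J\delta$. Suppose that the agent--item pairs at $u$-distance at most $D$ contain no perfect matching. By Hall's theorem, some $S\subseteq A$ has fewer than $|S|$ items within distance $D$. Let $f(p)=u(p,S)$. For $1\le i\le J$, let $Z_i$ be the set of agents $x$ with $|f(x)-5i\delta|\le2\delta$. These sets are disjoint from each other and from $S$.

The set $P_i=\{p:f(p)\le5i\delta\}$ contains $S,Z_1,\dots,Z_{i-1}$ and at most $|S|-1$ items. So at least $1+\sum_{j<i}|Z_j|$ arcs leave it.

On the other hand, the tail of an arc leaving $P_i$ belongs to $Z_i$, so at most $|Z_i|$ of these arcs come from $M_0$. For a route step leaving $P_i$, all agents in the home ball of its tail belong to $Z_i$. For each group, apply (R2) to the union of these home balls. The unions are disjoint for different groups, and each agent has mass at most $2\gamma$. So at most $2\Lambda|Z_i|$ route steps leave $P_i$. Altogether,
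\[
3\Lambda|Z_i|\ge1+\sum_{j<i}|Z_j|\qquad\text{for }1\le i\le J .
\]
This implies $1+\sum_{i\le J}|Z_i|\ge(1+1/(3\Lambda))^J>n+1$, a contradiction.

Hence some perfect matching has $u\le D$ on all its edges. Finally,
\[
D=O(\Lambda\rho\log n)\le\qp\cdot\sqrt{\gamma W_*}=\qp\cdot W_*^{\,1-1/(2k)}\le n\cdot2^{-\sqrt{\log n}/8}\cdot\qp .\qedhere
\]
\end{proof}

\section{Conclusion and Future Directions}
We showed that rankings alone suffice for max-distortion $n/2^{\Omega(\sqrt{\log n})}$ in arbitrary metrics, which settles the egalitarian half of the question of \citet{HR25}.

The optimal growth rate remains open, and the natural next target is $O(n^{1-c})$ for a constant $c>0$. Our bound balances a saving of about $n^{1/k}$ for lists of $k$ metrics against the need for lists of logarithmic length in the number of long agents. A polynomial saving would follow if the exponent in Theorem~\ref{thm:routing} could be bounded away from $1$ for lists of logarithmic length, or if lists of constant length sufficed in Section~\ref{sec:all}.

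It would also be interesting to obtain our guarantee in polynomial time. Another question is whether a single matching can have sublinear distortion for the egalitarian cost, the total cost and all other monotone symmetric norms at once.

\end{document}
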